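# Treewidth Parameterized by Feedback Vertex Number: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molter, Zehavi, and Zivan [ICALP '25] proved that a minimum-width tree decomposition of an $n$-vertex graph $G$ can be found in $2^{\mathcal O(\mathsf{fvn}(G))}\cdot n^{\mathcal O(1)}$ time, where $\mathsf{fvn}(G)$ is the feedback vertex number of $G$. We give a much shorter proof of this theorem, which needs no normal forms or modifications of tree decompositions. The key observation is that any two members of a bramble that have small neighborhoods touch at a vertex of the feedback vertex set, once at most two vertices have been added to that set. This allows every bag to be chosen independently of all others. The resulting algorithm consists of one greedy procedure on a forest and one marking rule.

## 1 Introduction

Many NP-hard graph problems become tractable when a tree decomposition of small width is at hand, so the cost of finding one has been studied for four decades. Arnborg, Corneil, and Proskurowski [1] showed that deciding whether an $n$-vertex graph has *treewidth* at most $k$ is NP-complete, and they solved the problem in $\mathcal O(n^{k+2})$ time. Bodlaender [3] achieved $2^{\mathcal O(k^3)}\cdot n$ time, and Korhonen and Lokshtanov [12] achieved $2^{\mathcal O(k^2)}\cdot n^4$ time. A 2-approximation can be found in $2^{\mathcal O(k)}\cdot n$ time [11], but to our knowledge no exact algorithm with *single exponential* dependence on $k$ is known.

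Such algorithms do exist for larger parameters. Chapelle et al. [7] and Fomin et al. [8] obtained them for the vertex cover number. Molter, Zehavi, and Zivan [14] strengthened this to the *feedback vertex number* $\mathsf{fvn}(G)$, the least number of vertices that together meet all cycles of $G$.

### 1.1 Our Contribution

We give a new proof of the main theorem of [14].

**Theorem 1.1.** *There is a deterministic algorithm that takes an $n$-vertex graph $G$ and an integer $k$, runs in $2^{\mathcal O(\mathsf{fvn}(G))}\cdot n^{\mathcal O(1)}$ time, and either returns a tree decomposition of $G$ of width at most $k$ or correctly reports that none exists.*

If width exactly $k\le n-1$ is wanted, one can afterwards add vertices to all bags, one vertex at a time.

The only earlier proof we know is the original one. It brings an optimal tree decomposition into three nested normal forms, using nine kinds of modifications. Much of its length goes into showing that the choice of one bag does not invalidate earlier choices. This issue does not arise in our proof, which has three ingredients.

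- We show that for *deciding* whether the treewidth is at most $k$, it is enough to record how components and their neighborhoods meet a slightly enlarged feedback vertex set (Lemma 4.4 and Proposition 7.1). This is the main new idea.
- We generate all necessary bags with a single greedy procedure (Section 6).
- We construct the decomposition from polynomially many calls to the decision algorithm.

Beyond elementary facts, we use two results without proof: the computation of a minimum feedback vertex set [10], and the duality between treewidth and brambles of Seymour and Thomas [15]. The latter is a textbook statement about arbitrary graphs, with short proofs from Menger's theorem [2, 13]. We use no result of [14].

### 1.2 Further Related Work

Several of our ideas have earlier sources. Traces are due to Chapelle et al. [7]. From Molter et al. [14] we take the distinction between two kinds of bags. A bag with few branches is found greedily after guessing one missing vertex per branch, while in any other bag each forest vertex is adjacent to three components that meet the feedback vertex set. They treat the two kinds with different algorithms. The exchange of a vertex for its only neighbor on one side of a separator, used in Lemma 4.4, also appears in their work.

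Computing treewidth from a list of candidate bags goes back to Bouchitté and Todinca [6] and is the approach of [8]. Lemma 4.6 is a form of the recurrence in [1], and the greedy rule for hitting subtrees of a tree is classical (cf. Gavril [9]). Treewidth has a polynomial kernel for our parameter [4], which we do not need. Finally, Bonnet [5] ruled out $2^{o(n)}$-time algorithms under the exponential time hypothesis, so under this hypothesis the exponent in Theorem 1.1 is optimal up to a constant factor.

## 2 Algorithm Overview

We explain the algorithm in terms of the cops and robber game of [15]. The game serves only as intuition, and the proofs do not refer to it.

### 2.1 A Robber Who Must Use the Feedback Vertex Set

In each round, the cops occupy a set $X$ of at most $k+1$ vertices, and the robber picks a component of $G-X$ that touches his previous one. He can do this forever exactly if the treewidth exceeds $k$.

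Let $S$ be a feedback vertex set. We restrict both players. The robber's components must meet $S$, and consecutive ones must touch *at a vertex of $S$*. The cops must ensure that each component meeting $S$ has at most $k$ neighbors. We show that a winning robber still wins, provided that at most two suitable vertices are first added to $S$. In the restricted game, his options depend only on how his component and its neighborhood intersect $S$. Hence he has at most $3^{|S|}$ essentially different positions.

### 2.2 Few Cop Positions Suffice

Suppose that the cops follow a tree decomposition. If a bag has at most four branches, they can replace it by any set, no larger than the bag, that splits $S$ in the same way and keeps the neighborhoods small. Such a set can be found greedily. If there are more branches, then either two of them can be merged, or four of them determine the bag, and the same greedy procedure returns the bag itself. So the cops need only $2^{\mathcal O(|S|)}\cdot n^{\mathcal O(1)}$ positions, and we can solve the game by marking the positions in which the robber loses.

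### 2.3 Organization of the Paper

Section 3 fixes notation, and Section 4 develops the combinatorial tools. Section 5 states the marking algorithm, and Section 6 constructs its candidate bags. Section 7 proves Theorem 1.1, and Section 8 closes with two questions.

## 3 Preliminaries

Throughout, $G=(V,E)$ is a graph with $n\ge1$ vertices and $k\ge0$ is an integer. For $A\subseteq V$, we write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$, and we let $N[A]=A\cup N(A)$. A set is *connected* if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. Two sets $A,B$ *touch* if $A\cap N[B]\ne\emptyset$.

**Definition 3.1 (Tree Decomposition).** A *tree decomposition* of $G$ is a tree whose nodes carry subsets of $V$, called *bags*, such that each edge lies within a bag and, for each vertex, the nodes whose bags contain it form a nonempty subtree. Its *width* is the largest bag size minus one. The least possible width is the *treewidth* $\mathsf{tw}(G)$.

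We use three elementary facts. Forests have treewidth at most one. The nodes whose bags meet a given connected set form a subtree. Pairwise intersecting subtrees of a tree have a common node.

**Definition 3.2 (Bramble).** A *bramble* is a family of pairwise touching connected sets. A vertex set *covers* a bramble if it meets every member.

**Theorem 3.3 ([15]).** *A graph has treewidth at most $k$ if and only if each of its brambles can be covered by at most $k+1$ vertices.*

A set $S\subseteq V$ is a *feedback vertex set* if $G-S$ is a forest.

**Theorem 3.4 ([10]).** *A smallest feedback vertex set can be found deterministically in $2^{\mathcal O(\mathsf{fvn}(G))}\cdot n^{\mathcal O(1)}$ time.*

Whenever we delete a feedback vertex set, we root each remaining tree at its first vertex in a fixed order of $V$. The terms *parent*, *descendant*, and *depth* refer to this rooted forest. The *top* of a path in the forest is its vertex of least depth. All other vertices of the path are proper descendants of the top. A path may consist of a single vertex.

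## 4 Main Concepts for the Algorithm

In Sections 4 to 6, let $S$ be any feedback vertex set of $G$.

### 4.1 Traces and Stars

We call a set $A\subseteq V$ *thin* if $|N(A)|\le k$. A component of $G-X$ is an *$S$-component* if it meets $S$.

**Definition 4.1 (Trace).** A *trace* is a pair $(L,P)$ with $L\subseteq P\subseteq S$. The trace of a set $A\subseteq V$ is $(A\cap S,\,N[A]\cap S)$. Two traces $(L,P)$ and $(L',P')$ *touch* if $L\cap P'\neq\emptyset$ or $L'\cap P\ne\emptyset$. Two sets *$S$-touch* if their traces touch. We write $A\preceq B$ if $A\cap S\subseteq B$ and $N[A]\cap S\subseteq N[B]$.

Sets that $S$-touch also touch. If $A\preceq B$, which holds in particular when $A\subseteq B$, then every set that $S$-touches $A$ also $S$-touches $B$.

The next definition describes a bag together with its branches.

**Definition 4.2 (Star).** A tuple $(X;A_0,\dots,A_m)$ with $m\ge 0$ is a *star* if

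1. $X\subseteq V$ and $|X|\le k+1$,
2. each $A_i$ is thin and is a possibly empty union of $S$-components of $G-X$, and
3. each $S$-component of $G-X$ is contained in exactly one $A_i$.

### 4.2 How Brambles Interact With Feedback Vertex Sets

We use the following observation twice.

**Observation 4.3.** *Let $C$ be a connected set that meets $S$, let $v\notin C\cup S$, and let $w\in C$ be a neighbor of $v$ that is not its parent in $G-S$. Then $G[C]$ contains a path from $w$ to $S$ in which every vertex except the last is a proper descendant of $v$.*

*Proof.* Take a shortest path from $w$ to $S$ in $G[C]$. If $w\in S$, we are done. Otherwise $w$ is a child of $v$. Before it reaches $S$, the path could leave the subtree rooted at $w$ only through $v$, and $v\notin C$. ∎

The next lemma is the core of our proof.

**Lemma 4.4.** *Let $\mathcal B$ be a bramble that contains a component of $G-X$ for every $X\subseteq V$ with $|X|\le k+1$. If $S$ covers $\mathcal B$, then any two thin members $C,C'$ of $\mathcal B$, not necessarily distinct, $S$-touch.*

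*Proof.* Since $S$-touching passes to supersets, we may assume that $C$ and $C'$ are inclusion-wise minimal among the thin members of $\mathcal B$.

We first claim that every $v\in N(C)$ has at least two neighbors in $C$, and likewise for $C'$. Suppose that $w$ is the only neighbor of $v$ in $C$. As $C$ is thin, $\mathcal B$ contains a component $D$ of $G-(N(C)\cup\{w\})$. The set $D$ is connected, touches $C$, and avoids $N(C)$, so $D\subseteq C\setminus\{w\}$. Hence $N(D)\subseteq (N(C)\setminus\{v\})\cup\{w\}$, and $D$ is thin. This contradicts the minimality of $C$ and proves the claim.

Now suppose that $C$ and $C'$ do not $S$-touch. Then the set
$$M=(C\cap N(C'))\cup(C'\cap N(C))$$
is disjoint from $S$. Moreover,

> (∗) every path in $G[C]$ from $N[C']$ to $S$ contains a vertex of $M$.

Indeed, such a path ends in $C\cap S$, which is disjoint from $N[C']$. So its last vertex in $N[C']$ belongs to $N(C')$.

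Since $C$ is connected and meets both $N[C']$ and $S$, (∗) shows that $M\neq\emptyset$. Choose $v\in M$ of maximum depth in $G-S$. By symmetry, assume that $v\in C'\cap N(C)$. By the claim, $v$ has a neighbor $w\in C$ that is not its parent. Since $w\in N[C']$, we can apply (∗) to the path given by Observation 4.3. Its last vertex is in $S$ and thus not in $M$. So $M$ contains a proper descendant of $v$, contradicting the choice of $v$. ∎

### 4.3 Good Sets

The following is the only property of optimal tree decompositions that we need.

**Definition 4.5 (Good Set).** For a connected set $C$, let $G_C$ be obtained from $G[N[C]]$ by turning $N(C)$ into a clique. We call $C$ *good* if $\mathsf{tw}(G_C)\le k$.

**Lemma 4.6.** *Every good set $C$ is thin and contains a vertex $v$ such that all components of $G[C\setminus\{v\}]$ are good.*

*Proof.* Take a tree decomposition of $G_C$ of width at most $k$. Consider the subtree of nodes whose bags meet $C$ and, for each $u\in N(C)$, the subtree of nodes whose bags contain $u$. These subtrees intersect pairwise, so some bag contains $N(C)\cup\{v\}$ for some $v\in C$. In particular, $C$ is thin. For every component $D$ of $G[C\setminus\{v\}]$, this bag contains $N(D)$. Restricting all bags to $N[D]$ therefore gives a tree decomposition of $G_D$. ∎

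## 5 The Marking Algorithm

Call a set $X\subseteq V$ *admissible* if $|X|\le k+1$ and all $S$-components of $G-X$ are thin. The algorithm uses a family of admissible sets, the *candidate bags*, which we specify in Definition 6.1.

> **Algorithm 1** ($\mathsf{mark}$).
>
> **Input:** A connected graph $G$, a feedback vertex set $S$, and an integer $k$.
>
> **Output:** true or false.
>
> Start with all traces unmarked. Apply the following rule until it marks no further trace.
>
> - Mark a trace $\tau$ if there is a candidate bag $X$ such that, for every $S$-component of $G-X$, the trace of this component is already marked or does not touch $\tau$.
>
> Output true if the trace of $V$ is marked, and false otherwise.

We call a set $A\subseteq V$ *marked* if its trace is marked when the algorithm stops.

**Observation 5.1.**

1. *If $X$ is a candidate bag and every $S$-component of $G-X$ that $S$-touches $A$ is marked, then $A$ is marked.*
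2. *If $A\preceq B$ and $B$ is marked, then $A$ is marked.*

*Proof.* The first statement holds because the rule is applied exhaustively. For the second, apply the first to the candidate bag that was used to mark the trace of $B$. ∎

## 6 Computing the Candidate Bags

**Setup.** Let $W\supseteq S$, so that $G-W$ is a forest, and let $Z,P_1,\dots,P_4\subseteq W$. We think of $Z$ as the part of a bag that lies in $W$, and of $P_i$ as the part of the closed neighborhood of the $i$th branch that lies in $W$. A *leak* is a path in $G-W$ such that, for some $i$, its first vertex has a neighbor in $P_i\setminus Z$ and its last vertex has a neighbor in $W\setminus P_i$.

**Algorithm.** We hit all leaks greedily, from the leaves to the roots.

> **Algorithm 2** ($\mathsf{cut}$).
>
> **Input:** Sets $W\supseteq S$ and $Z,P_1,\dots,P_4\subseteq W$.
>
> **Output:** A set $X'\subseteq V$.
>
> Set $X'=Z$. Process the vertices $v$ of $G-W$ in order of non-increasing depth.
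>
> - If some leak with top $v$ is disjoint from $X'$, then add $v$ to $X'$.
>
> Output $X'$.

The output meets every leak. As a forest has at most $n^2$ paths, the algorithm runs in polynomial time.

**Definition 6.1 (Candidate Bag).** A *candidate bag* is an admissible set that Algorithm 2 outputs on some input with $|W\setminus S|\le4$.

**Correctness.** If the input is read off from a set $X$ and four of its branches, then the output is at least as useful as $X$.

**Lemma 6.2.** *Let $X\subseteq V$, let $W\supseteq S$, and let $A_1,\dots,A_4$ be unions of components of $G-X$. Let $X'$ be the output of Algorithm 2 for $Z=X\cap W$ and $P_i=N[A_i]\cap W$. Then the following holds.*

1. *The set $X$ meets every leak.*
2. *We have $X'\cap W=X\cap W$ and $|X'|\le|X|$.*
3. *If a component $C$ of $G-X'$ meets $A_i\cap W$, then $N[C]\cap W\subseteq N[A_i]$ and $C\cap W\subseteq A_i$.*

*Proof.* Note that $N(A_i)\subseteq X$ and $P_i\setminus Z=A_i\cap W$.

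(1) For some $i$, the first vertex of a given leak lies in $N[A_i]$, and its last vertex has a neighbor outside $N[A_i]$, so it is not in $A_i$. The first vertex of the leak that is not in $A_i$ thus belongs to $N(A_i)\subseteq X$.

(2) The algorithm adds no vertex of $W$, so $X'\cap W=Z$. For each added vertex $v$, fix a leak $Q_v$ that caused its addition. These leaks are pairwise disjoint. To see this, suppose that $u$ is added before $v$ and that $Q_u$ and $Q_v$ share a vertex $x$. Both $u$ and $v$ lie on the path from $x$ to the root, and $u$ is at least as deep as $v$. So $Q_v$ contains $u$, although it was disjoint from $X'$ when $v$ was processed. By (1), the set $X\setminus W$ has a vertex on each of these disjoint leaks. Hence $|X'\setminus W|\le|X\setminus W|$.

(3) Let $z\in N[C]\cap W$. Take a path from a vertex of $C\cap A_i\cap W$ to $z$ whose vertices, except possibly $z$, lie in $C$. Let $z_0,\dots,z_\ell=z$ be its vertices in $W$, in order. We have $z_0\in P_i$. Suppose that $z_j\in P_i$ for some $j<\ell$. Since $z_j\in C$, we get $z_j\in P_i\setminus Z\subseteq A_i$. If $z_{j+1}$ is adjacent to $z_j$, then $z_{j+1}\in P_i$. Otherwise, the vertices strictly between them form a path in $G-W$ that avoids $X'$. This path is not a leak, so again $z_{j+1}\in P_i$. By induction, $z\in P_i\subseteq N[A_i]$. If moreover $z\in C$, then $z\in P_i\setminus Z\subseteq A_i$. ∎

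### 6.1 Big Stars

If four branches of a star cannot be merged pairwise, then its bag is recovered exactly.

**Lemma 6.3.** *Let $(X;A_0,\dots,A_m)$ be a star with $m\ge4$ such that none of the sets $A_i\cup A_j$ with $1\le i<j\le4$ is thin. Then $X$ is a candidate bag.*

*Proof.* The set $X$ is admissible, since each $S$-component $C$ of $G-X$ lies in some $A_i$ and then satisfies $N(C)\subseteq N(A_i)$. We show that $X'=X$ in Lemma 6.2, applied to $A_1,\dots,A_4$ and $W=S$.

For $1\le i<j\le 4$, the set $N(A_i)\cup N(A_j)\subseteq X$ has more than $k$ vertices, so it equals $X$. Hence every vertex of $X$ has neighbors in at least three of the sets $A_1,\dots,A_4$.

Let $v\in X\setminus S$. As $v$ has at most one parent, it has neighbors $w\in A_i$ and $w'\in A_j$, for distinct $i,j\in\{1,\dots,4\}$, neither of which is its parent. Apply Observation 4.3 to the $S$-components containing $w$ and $w'$, and join the two resulting paths through $v$. We obtain a path from $A_i\cap S=P_i\setminus Z$ to $A_j\cap S\subseteq S\setminus P_i$. Its inner vertices form a leak with top $v$ that contains no other vertex of $X$.

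Now follow the run of Algorithm 2. Assume that $X'$ agrees with $X$ on all vertices processed before a vertex $v$. These include the proper descendants of $v$. If $v\in X$, then the leak just constructed is disjoint from $X'$, so $v$ is added. If $v\notin X$, then by Lemma 6.2(1) every leak with top $v$ already meets $X'$, so $v$ is not added. By induction, $X'=X$. ∎

### 6.2 Small Stars

If a star has at most four branches, then its bag can be replaced by a candidate bag.

**Lemma 6.4.** *Let $(X;A_0,\dots,A_m)$ be a star with $m\le3$. Then there is a candidate bag $X'$ such that every $S$-component $C$ of $G-X'$ satisfies $C\preceq A_i$ for some $i\in\{0,\dots,m\}$.*

*Proof.* If $|X|\le k$, let $W=S$. If $|X|=k+1$, then, as each $A_i$ is thin, we can pick vertices $d_i\in X\setminus N[A_i]$, and we let $W=S\cup\{d_0,\dots,d_m\}$. Let $X'$ be given by Lemma 6.2 for the list $A_0,\dots,A_m$, padded with empty sets to length four.

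Let $C$ be an $S$-component of $G-X'$. It contains a vertex of $S\setminus X'=S\setminus X$, and this vertex lies in some $A_i$. Lemma 6.2(3) gives $C\preceq A_i$.

It remains to show that $X'$ is admissible. We have $|X'|\le|X|\le k+1$ and $N(C)\subseteq X'$, so $C$ is thin if $|X|\le k$. Otherwise, $d_i\in X'$ by Lemma 6.2(2) and $d_i\notin N(C)$ by Lemma 6.2(3). So $C$ is thin in this case too. ∎

## 7 Correctness and Running Time Analysis

We first treat graphs of treewidth greater than $k$. Here, all we need to know about candidate bags is that they are admissible.

**Proposition 7.1.** *Let $G$ be connected with $\mathsf{tw}(G)>k$, and let $S_0$ be a feedback vertex set. Then there is a set $R$ of at most two vertices such that $\mathsf{mark}(G,S_0\cup R,k)$ outputs false.*

*Proof.* By Theorem 3.3, some bramble $\mathcal B$ cannot be covered by at most $k+1$ vertices. Add to $\mathcal B$ all connected supersets of its members. It remains a bramble, and it now contains a component of $G-X$ whenever $|X|\le k+1$. In particular, $V$ is a thin member of $\mathcal B$.

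The members of $\mathcal B$ that avoid $S_0$ form a bramble of the forest $G-S_0$. By Theorem 3.3, they are covered by a set $R$ of at most two vertices. So the feedback vertex set $S=S_0\cup R$ covers $\mathcal B$.

We claim that the trace of a thin member of $\mathcal B$ is never marked. Otherwise, consider the first time this happens, say for the member $C$ and by means of the candidate bag $X$. Let $C'\in\mathcal B$ be a component of $G-X$. It meets $S$, so it is thin because $X$ is admissible. By Lemma 4.4, it $S$-touches $C$. The rule therefore requires that the trace of $C'$ was marked earlier, a contradiction. In particular, $V$ is not marked. ∎

For the other direction, we show that the marking rule extends from candidate bags to all stars.

**Lemma 7.2.** *Let $(X;A_0,\dots,A_m)$ be a star such that $A_1,\dots,A_m$ are marked. Then every set $A$ that does not touch $A_0$ is marked.*

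*Proof.* We use induction on $m$ and distinguish three cases.

*Case 1: $m\le3$.* Let $X'$ be the candidate bag from Lemma 6.4, and let $C$ be an $S$-component of $G-X'$ that $S$-touches $A$. We have $C\preceq A_i$ for some $i$. Then $A_i$ also $S$-touches $A$, so $i\ne0$. Hence $C$ is marked by Observation 5.1(2). By Observation 5.1(1), so is $A$.

*Case 2: $m\ge4$, and $A_i\cup A_j$ is thin for some $1\le i<j\le4$.* Let $Y=N(A_i\cup A_j)$. Both $A_i$ and $A_j$ are unions of $S$-components of $G-Y$. Let $B$ be the union of the remaining $S$-components of $G-Y$. Since $|Y|\le k$, the set $B$ is thin, so $(Y;B,A_i,A_j)$ is a star. The set $A_i\cup A_j$ does not touch $B$, so it is marked by Case 1. Now replace $A_i$ and $A_j$ by their union in the original star, and apply the induction hypothesis.

*Case 3: neither of the above.* By Lemma 6.3, $X$ is a candidate bag. Every $S$-component of $G-X$ that $S$-touches $A$ is contained in some $A_i$ with $i\neq0$, so it is marked by Observation 5.1(2). By Observation 5.1(1), so is $A$. ∎

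**Proposition 7.3.** *If $G$ is connected and $\mathsf{tw}(G)\le k$, then $\mathsf{mark}(G,S,k)$ outputs true for every feedback vertex set $S$.*

*Proof.* Since $V$ is good, it suffices to show that every good set $C$ is marked. We use induction on $|C|$. Take $v\in C$ as in Lemma 4.6, and let $X=N(C)\cup\{v\}$. As $C$ is thin, $|X|\le k+1$.

Let $A_1,\dots,A_m$, where possibly $m=0$, be the components of $G[C\setminus\{v\}]$ that meet $S$. They are good, so they are thin and, by induction, marked. Let $A_0$ be the union of all other $S$-components of $G-X$. These lie outside $N[C]$. Hence $A_0$ does not touch $C$, and it is thin because $N(A_0)\subseteq N(C)$. Thus $(X;A_0,\dots,A_m)$ is a star, and $C$ is marked by Lemma 7.2. ∎

The two propositions yield a decision algorithm.

**Corollary 7.4.** *Given a connected graph $G$, an integer $k$, and a feedback vertex set $S_0$, one can decide whether $\mathsf{tw}(G)\le k$ in $2^{\mathcal O(|S_0|)}\cdot n^{\mathcal O(1)}$ time.*

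*Proof.* Run Algorithm 1 with $S=S_0\cup R$ for each set $R$ of at most two vertices. By Propositions 7.1 and 7.3, we have $\mathsf{tw}(G)\le k$ if and only if all of these $\mathcal O(n^2)$ runs output true.

In each run, we list the candidate bags by calling Algorithm 2 on at most $(n+1)^4\cdot2^{5(|S|+4)}$ inputs and discarding the outputs that are not admissible. There are $3^{|S|}$ traces, so at most $3^{|S|}$ applications of the rule mark a new trace. Each such application can be found by checking all pairs of a trace and a candidate bag, in polynomial time per pair. ∎

It remains to construct the tree decomposition.

*Proof of Theorem 1.1.* Compute a smallest feedback vertex set $S$ by Theorem 3.4. If $k>|S|$, take a tree decomposition of the forest $G-S$ of width at most one, add $S$ to all bags, and return it. So assume that $k\le|S|$.

For a connected set $C$, the graph $G_C$ is connected and has the feedback vertex set $(S\cap C)\cup N(C)$. If $|N(C)|\le k+1$, this set has at most $2|S|+1$ vertices. For such $C$, Corollary 7.4 tests in $2^{\mathcal O(|S|)}\cdot n^{\mathcal O(1)}$ time whether $C$ is good. We first test the components of $G$. If one of them is not good, we report that $\mathsf{tw}(G)>k$.

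For a good set $C$, we recursively build a rooted tree decomposition of $G[N[C]]$ of width at most $k$ whose root bag contains $N(C)$.

1. Try all $v\in C$ until every component $D$ of $G[C\setminus\{v\}]$ is good. Such a vertex exists by Lemma 4.6. The test applies because $N(D)\subseteq N(C)\cup\{v\}$ and $C$ is thin.
2. Create a root with bag $N(C)\cup\{v\}$. Recurse on each component $D$, and make the resulting roots its children.

The root bag has at most $k+1$ vertices. Every vertex and every edge of $G[N[C]]$ lies within the root bag or within some $N[D]$. The subtree built for $D$ shares only the vertices of $N(D)$ with the rest, and these lie both in its own root bag and in the new one. So the result is a tree decomposition as required. We apply this procedure to all components of $G$ and attach the resulting roots to a common node with an empty bag.

Each vertex is selected in Step 1 of exactly one call. So there are $n$ calls, each with at most $n^2$ tests, and the total running time is $2^{\mathcal O(\mathsf{fvn}(G))}\cdot n^{\mathcal O(1)}$. ∎

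## 8 Conclusion

We have reproved that optimal tree decompositions can be computed in time single exponential in the feedback vertex number. The proof is short because the replaced bags never have to fit together into one tree decomposition. By Lemma 4.4, it is enough that their components have the right traces.

We made no attempt to optimize the base of the exponential, and it would be interesting to know how close it can get to the base 3 known for the vertex cover number [7]. Molter et al. [14] also ask about the deletion distance to graphs of treewidth two. There, three additional vertices suffice to cover the bramble in Proposition 7.1. However, Lemma 4.4 and Section 6 rely on $G-S$ being a forest, and we leave this question open.
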